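\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\w}{\omega}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\NN}{\w^{\w}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\lr}{\mathfrak{lr}}
\newcommand{\lx}{\mathfrak{lx}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
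\newtheorem{defn}[thm]{Definition}

\title{The linear refinement number is regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear refinement number, linear excluded middle number,
pseudointersection number, cofinality}
\subjclass[2020]{03E17}

\begin{document}

\begin{abstract}
The \emph{linear refinement number} $\lr$ is the least size of a centered family of subsets
of $\w$ that cannot be refined by a $\as$-chain of infinite sets.
Machura, Shelah and Tsaban proved that $\lr$ has uncountable cofinality.
We give a short proof of their theorem, directly from the definition.
The proof shows that $\lr$ is in fact regular, which solves a problem of theirs.
We also show that the linear excluded middle number $\lx$ is regular.
\end{abstract}

\maketitle

\section{Overview}

\subsection{Linear refinements}
Our notation for the classic cardinal characteristics of the continuum is that of \cite{Blass}.

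A set $B$ is \emph{almost contained} in a set $A$, written $B\as A$, if only finitely many
elements of $B$ lie outside $A$. Let $\cF\sub\roth$. We call $\cF$ \emph{centered} if all
intersections of finitely many of its members are infinite. An infinite set that is almost
contained in all members of $\cF$ is a \emph{pseudointersection} of $\cF$. The least size of
a centered family without a pseudointersection is denoted $\fp$.

The following cardinal was introduced by Tsaban in his study of selective covering
properties. Its present name comes from \cite{MST}.

\begin{defn}[\cite{Tsaban}]
A family $\cL\sub\roth$ \emph{refines} $\cF$ if every member of $\cF$ almost contains a member
of $\cL$. It is \emph{linear} if any two of its members are $\as$-comparable.
The least size of a centered family that is not refined by any linear family is the
\emph{linear refinement number}, $\lr$.
\end{defn}

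Machura, Shelah and Tsaban proved that $\cof(\lr)>\aleph_0$ \cite[Theorem 2.9]{MST}, and asked
whether $\lr$ can be singular \cite[Problem 4.1]{MST}.\footnote{Statement numbers in \cite{MST}
refer to the arXiv version.} We prove their theorem using one lemma and one induction.
The argument quotes no earlier result, and treats all cofinalities alike. It thus shows that
$\lr$ is regular (Theorem \ref{thm:lr}), and the answer to their question is ``No''.

A second cardinal from the same papers concerns families of functions. For $f,h\in\NN$, write
$[f\le h]$ for the set $\set{n}{f(n)\le h(n)}$.

\begin{defn}[\cite{Tsaban}]
A family $\cF\sub\NN$ has the \emph{weak excluded middle property} if, for some $h\in\NN$,
the sets $[f\le h]$ (for $f\in\cF$) are infinite and their family has a linear refinement.
The least size of a family without this property is the \emph{linear excluded middle number}, $\lx$.
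\end{defn}

By a separate argument, $\lx$ is regular too (Theorem \ref{thm:lx}).
Two consequences for the possible values of these cardinals appear in Section \ref{sec:con}.

\subsection{Earlier proofs}
The only earlier proof of $\cof(\lr)>\aleph_0$ known to us is the one in \cite{MST}.
It relies on the regularity of $\fp$, and has three stages. First, a centered family of size
less than $\lr$ is shown to have a pseudointersection or a refining tower of height $\fp$
\cite[Lemma 2.4]{MST}. From this it is deduced that, if $\cof(\lr)\le\fp$, then any $\lr$ many
functions in $\NN$ are dominated by $\fp$ many \cite[Lemma 2.8]{MST}. Finally, these functions
are used to form diagonal unions of countably many pseudointersections or towers. The result
is a centered refinement of size less than $\lr$, which in turn has a linear refinement.

We keep two ideas of that proof: it is enough to find a centered refinement of size less than
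$\lr$, and the size of a linear refinement can be bounded by pairing the given family with a
fixed family that has no pseudointersection. The analysis of tower heights, the domination
lemma and the diagonal unions are not needed. Instead, we follow the plan of the classic proof
that $\fp$ is regular, a result attributed to Szyma\'nski (see \cite[\S21]{Fremlin} or
\cite[Section 7]{Blass}), with linear families of bounded size in the role of
pseudointersections. Lemma \ref{lem:pos} makes this possible. It is a version for $\lr$ of
Solovay's Lemma, and the passage to finite sets in its proof is the standard device for proving
Solovay's Lemma for fewer than $\fp$ sets.

\section{Results in ZFC}

\subsection{The linear refinement number}
Call a family \emph{small} if its cardinality is less than $\lr$. A centered family
$\set{A_n}{n<\w}$ is refined by the linear family $\set{A_0\cap\dots\cap A_n}{n<\w}$,
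and thus $\lr$ is uncountable. In the definitions of Section 1, the set $\w$ may be replaced
by any countably infinite set.

A set $P\in\roth$ is \emph{$\cF$-positive} if $\cF\cup\{P\}$ is centered. For a linear family
$\cF$, this just means that $P$ has infinite intersection with each member of $\cF$.

If there is a small centered family with no pseudointersection, fix such a family
$\cC\sub\roth$. Otherwise, let $\cC=\{\w\}$. Put $\kappa=|\cC|$, so that $1\le\kappa<\lr$.

\begin{lem}\label{lem:pos}
Let $\cF\sub\roth$ be small, and let $\cP$ be a nonempty small family of $\cF$-positive sets.
Then $\cF$ has a linear refinement $\cL$ such that $|\cL|\le\kappa$ and all members of $\cP$ are
$\cL$-positive.
\end{lem}

\begin{proof}
Let $X$ be the countable set of all pairs $(s,n)$ with $n<\w$ and $s\sub\{0,\dots,n-1\}$.
Let $\cB$ be the small family consisting of the sets
\begin{align*}
U_A&=\set{(s,n)\in X}{s\sub A} && (A\in\cF),\\
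V_{P,k}&=\set{(s,n)\in X}{|s\cap P|\ge k} && (P\in\cP,\ k<\w),\\
W_C&=\set{(s,n)\in X}{n\in C} && (C\in\cC).
\end{align*}
This family is centered. Indeed, consider finitely many of its members. For each $V_{P,k}$ among
them, use the positivity of $P$ to choose $k$ points of $P$ that lie in all the sets $A$ involved.
Let $s$ be the set of all chosen points. Infinitely many numbers $n$ lie in all the sets $C$
involved, and for each large enough such $n$, the pair $(s,n)$ belongs to all the given members.

We claim that $\cB$ has a linear refinement $\cR$ with $|\cR|\le\kappa$. If $\cB$ has a
pseudointersection, then one set suffices. If not, then $\cC$ has no pseudointersection either,
by its choice. As $\cB$ is small, it has a linear refinement $\cR'$. For each $C\in\cC$, pick
$R_C\in\cR'$ with $R_C\as W_C$. No set $R\in\cR'$ is almost contained in all the sets $R_C$:
the map $(s,n)\mapsto n$ is finite-to-one, so the image of such a set would be a
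pseudointersection of $\cC$. By linearity, every $R\in\cR'$ almost contains some $R_C$, and
$\cR=\set{R_C}{C\in\cC}$ is as claimed.

For $R\in\cR$, let
$$L_R=\bigcup_{(s,n)\in R}s.$$
Since the sets $s$ are finite, $R\as R'$ implies $L_R\as L_{R'}$, and $R\as U_A$ implies
$L_R\as A$. Let $R\in\cR$ and $P\in\cP$. For each $k$, the set $R$ is comparable with a member
of $\cR$ that is almost contained in $V_{P,k}$. Hence $R$ meets $V_{P,k}$, and $|L_R\cap P|\ge k$.
It follows that $L_R\cap P$ is infinite, and in particular so is $L_R$.
Take $\cL=\set{L_R}{R\in\cR}$.
\end{proof}

\begin{thm}\label{thm:lr}
The cardinal $\lr$ is regular. In particular, $\cof(\lr)>\aleph_0$.
\end{thm}

\begin{proof}
Suppose that $\theta:=\cof(\lr)<\lr$. Then $\theta\cdot\kappa<\lr$, so a union of at most $\theta$
families, each of size at most $\kappa$, is small.

Let $\cF$ be a centered family of size $\lr$ with no linear refinement. Write $\cF$ as an
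increasing union of nonempty small families $\cF_\alpha$, for $\alpha<\theta$.
By Lemma \ref{lem:pos} with $\cP=\{\w\}$, each $\cF_\alpha$ has a linear refinement $\cR_\alpha$ of
size at most $\kappa$. By induction on $\alpha<\theta$, we choose linear families $\cL_\alpha$ of
size at most $\kappa$ such that:
\begin{enumerate}
\item $\cL_\alpha$ refines $\cG_\alpha:=\cF_\alpha\cup\bigcup_{\beta<\alpha}\cL_\beta$;
\item all members of $\cP_\alpha:=\bigcup_{\alpha\le\gamma<\theta}\cR_\gamma$ are
$\cL_\alpha$-positive.
\end{enumerate}
At step $\alpha$, the families $\cG_\alpha$ and $\cP_\alpha$ are small. Lemma \ref{lem:pos} provides
$\cL_\alpha$, once we check that each $P\in\cP_\alpha$ is $\cG_\alpha$-positive.
Say $P\in\cR_\gamma$ with $\gamma\ge\alpha$, and consider finitely many members of $\cG_\alpha$.
As $\cR_\gamma$ is linear and refines $\cF_\alpha$, the set $P$ and those members that are in
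$\cF_\alpha$ almost contain a single set $R\in\cR_\gamma$. By (1) and linearity, the other members,
if there are any, almost contain a single set $L\in\cL_\beta$, where $\beta<\alpha$ is the largest
index involved. Since $R\in\cP_\beta$, the set $R\cap L$ is infinite by (2).
This completes the induction.

The family $\cL=\bigcup_{\alpha<\theta}\cL_\alpha$ is small and refines $\cF$. It is centered
since, as above, any finitely many of its members almost contain a single member of some
$\cL_\beta$. Therefore, some linear family refines $\cL$, and hence also $\cF$; a contradiction.
\end{proof}

\subsection{The linear excluded middle number}
For $\cF,\cG\sub\NN$, say that $\cG$ \emph{dominates} $\cF$ if for each $f\in\cF$ there is
$g\in\cG$ with $f\le^* g$. If $f\le^* g$, then $[g\le h]\as[f\le h]$ for all $h$. Thus, the weak
excluded middle property passes from a family to all families that it dominates.
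In particular, bounded families have this property, and $\fb\le\lx$.
The functions $g_L$ below are similar to those used in \cite[Lemma 2.8]{MST}.

\begin{thm}\label{thm:lx}
The cardinal $\lx$ is regular.
\end{thm}

\begin{proof}
Suppose that $\theta:=\cof(\lx)<\lx$. Since $\fb$ is regular, $\fb<\lx$.

We first show that each $\cF\sub\NN$ of size less than $\lx$ is dominated by a family of size at
most $\fb$. Enlarging $\cF$ and increasing its members, we may assume that $\cF$ consists of
nondecreasing functions and contains an unbounded family $\cB$ of size $\fb$.
Take $h\in\NN$ and a linear refinement $\cL$ of $\set{[f\le h]}{f\in\cF}$. Increasing $h$, we may
assume that it is nondecreasing. For $L\in\cL$, define
$$g_L(n)=h\bigl(\min\set{m\in L}{m\ge n}\bigr).$$
If $L\as L'$ then $g_{L'}\le^* g_L$, and if $f\in\cF$ and $L\as[f\le h]$ then $f\le^* g_L$.
Thus, the functions $g_L$ form a $\le^*$-chain that dominates $\cF$. Above each member of $\cB$,
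choose one function from this chain. As $\cB$ is unbounded, no member of the chain is above all
chosen functions. It follows that the chosen functions dominate the chain, and hence $\cF$.

A family of size $\lx$ is a union of $\theta$ smaller ones, and is therefore dominated by a family
of size at most $\theta\cdot\fb<\lx$. Consequently, all families of size $\lx$ have the weak
excluded middle property; a contradiction.
\end{proof}

\section{Consistency results}\label{sec:con}

Tsaban proved that $\lr\le\lx\le\fd$ \cite{Tsaban}. Together with Theorem \ref{thm:lx}, this gives
the following.

\begin{cor}
If $\fd$ is singular, then $\lr\le\lx<\fd$.\qed
\end{cor}

For example, after adding $\aleph_{\w_1}$ Cohen reals to a model of the Generalized Continuum
Hypothesis, we have $\cov(\cM)=\fd=\fc=\aleph_{\w_1}$, and thus $\lx<\cov(\cM)$.
The consistency of this inequality was first established in \cite[Theorem 3.1]{MST}, by an
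analysis of names that also gives a much better bound on $\lx$ in this model.

Theorem \ref{thm:lr} is optimal in the following sense.

\begin{cor}
Assume the Generalized Continuum Hypothesis. A cardinal $\mu$ is the value of $\lr$ in some
c.c.c.\ forcing extension if and only if $\mu$ is regular and uncountable.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{thm:lr}. For $\mu=\aleph_1$, use the trivial forcing.
By \cite[Theorem 3.3]{MST}, under our hypothesis, if $\nu<\mu$ are regular uncountable cardinals
and $\mu<\lambda=\lambda^{<\mu}$, then some c.c.c.\ forcing notion forces $\fp=\fb=\nu$, $\lr=\mu$
and $\fc=\lambda$. For regular $\mu>\aleph_1$, apply this with $\nu=\aleph_1$ and $\lambda=\mu^+$.
\end{proof}

\section{An open problem}

The critical cardinality $\kappa_{\mathrm{fin}}$ of the selective covering property
$\mathsf{S}_{\mathrm{fin}}(\mathrm{T}^*,\mathrm{T}^*)$ lies between $\lr$ and $\lx$
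(see \cite[Figure 1 and Section 4]{MST}). We have shown that both of these bounds are regular.

\begin{prob}
Is it provable in ZFC that $\kappa_{\mathrm{fin}}$ is regular?
\end{prob}

\end{document}
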